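\documentclass[11pt]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,url}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

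\title{Annihilating cohomology by finite flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt proved that the higher cohomology of a finite flat commutative group scheme dies on finite surjective covers of the base. We show that the covers can be chosen to be flat, in every degree and every characteristic, whenever the base has an ample family of line bundles. Over such a base, it follows that a higher cohomology class of an abelian scheme dies on a finite flat cover exactly when it is torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite flat commutative group scheme over a noetherian excellent scheme $S$. By \cite[Theorem 1.1]{Bhatt}, each class in $H^n_\fppf(S,G)$ with $n>0$ is killed by a finite surjective map to $S$. Each such class is also killed by a faithfully flat map, by the definition of the topology. Can one map have both properties? The covers in \cite{Bhatt} are obtained by normalising, which gives no control on flatness even when $S$ is a smooth projective variety. We prove:

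\begin{theorem}\label{thm:ffgs}
Let $S$ be a scheme with an ample family of line bundles, and let $G$ be a finite locally free commutative group scheme over $S$. For $n>0$, every class in $H^n_\fppf(S,G)$ is killed by a finite locally free surjective map $S'\to S$.
\end{theorem}

\begin{theorem}\label{thm:ab}
Let $S$ be a scheme with an ample family of line bundles, and let $A$ be an abelian scheme over $S$. For $n>0$, a class in $H^n_\fppf(S,A)$ is killed by a finite locally free surjective map to $S$ if and only if it is torsion. If $S$ is noetherian, excellent, regular and separated, then every class is killed by such a map.
\end{theorem}

The hypothesis on $S$ holds for schemes that are quasi-projective over a ring, and for regular separated noetherian schemes \cite[II, 2.2.7.1]{SGA6}. Some hypothesis is needed: for each $n\ge2$, the conclusion of Theorem \ref{thm:ffgs} fails for a non-separated scheme of finite type over $\F_p$. Theorem \ref{thm:ab} should be compared with \cite[Theorem 1.2]{Bhatt}, which provides proper covers.

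The case $n=1$ of Theorem \ref{thm:ffgs} is immediate, and the case $n=2$ belongs to the theory of gerbes. Suppose that $S$ has an ample line bundle. Then the case of $H^2(S,\mu_m)$ follows from Gabber's theorem on the Brauer group \cite{dJ} and the slicing method of Kresch and Vistoli \cite{KV}. After work of Bragg, Hall and Mathur \cite{BHM} on unipotent gerbes, Gallardo, Hernandez and Mathur \cite[Theorem 1.5]{GHM} showed that every $G$-gerbe over such an $S$ is a global quotient; by slicing, this settles $n=2$ for all $G$. They also record the case $n=1$ of the criterion in Theorem \ref{thm:ab} \cite[Proposition 5.9]{GHM}. For affine $S$ and constant $G$, all degrees can be handled with absolutely integrally closed rings, as in \cite{Gabber}. The main content of Theorem \ref{thm:ffgs} is thus the range $n\ge3$ over non-affine bases, where there is no quotient stack to slice. As far as we know, it is new already for $H^3(S,\Z/2)$ with $S$ a smooth complex projective variety.

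\subsubsection*{An informal summary of the proof}
Following \cite{Bhatt}, we reduce to a class given by a \v{C}ech cocycle $c$ for a Zariski cover. We must then solve $\delta b=c$ with $b$ taking values in a finite flat algebra. We do this in two stages. First we solve the equation in commuting endomorphisms of a vector bundle. The construction is an explicit variant of the comparison between a direct sum and a tensor product in de Jong's proof of Gabber's theorem \cite{dJ}. Next we turn the vector bundle into a commutative algebra. The obstacle here is an idempotent with poles along the boundary divisors of the cover. We remove these poles one divisor at a time, at the price of a square-zero extension for each.

\subsubsection*{Notations and conventions}
Group schemes are commutative, and cohomology means fppf cohomology. ``Finite flat'' means finite locally free, and a \emph{finite flat cover} is a surjective finite flat map. For a section $s$ of a line bundle on $S$, we write $S_s$ for its non-vanishing locus. We say that $S$ has an \emph{ample family} if it is quasi-compact and quasi-separated and the affine opens of the form $S_s$ cover it. This property passes to quasi-affine $S$-schemes. If $Y\to S$ is finite, then $\calO(Y)$ denotes the corresponding sheaf of algebras on $S$.

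\subsubsection*{Organisation of the paper}
\S\ref{sec:prelim} collects three lemmas on covers and cocycles. The two stages described above occupy \S\ref{sec:module} and \S\ref{sec:algebra}. Theorems \ref{thm:ffgs} and \ref{thm:ab} are deduced in \S\ref{sec:ffgs} and \S\ref{sec:ab}, and \S\ref{sec:example} contains the counterexample.

\section{Some observations on covers and cocycles}\label{sec:prelim}

Our first lemma is a flat counterpart of \cite[Lemma 2.1]{Bhatt}.

\begin{lemma}\label{lem:extend}
Let $S$ be noetherian, and let $s$ be a section of a line bundle $L$ such that $U=S_s$ is affine. For every finite flat cover $U'\to U$ there is a finite flat cover $S'\to S$ whose restriction to $U$ factors through $U'$.
\end{lemma}

\begin{proof}
Write $U'=\Spec(C)$. By \cite[IX, 4.6]{Bass} there is a vector bundle $P$ of positive rank on $U$ such that $C\otimes P$ is free. Replacing $P$ by a sum of copies of itself, we may assume $P=\calO_U\oplus P'$. We make $P$ an algebra by declaring $P'$ to have square zero. Replacing $C$ by $C\otimes P$, we may assume that $C$ is free. Replacing it further by $C\times C$, we may assume that it has a basis $e_0=1,e_1,\dots,e_r$.

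Write $e_ae_b=\sum_k m^k_{ab}e_k$ for $a,b\ge1$. For large $N$, the sections $s^{2N}m^0_{ab}$ and $s^Nm^k_{ab}$ ($k\ge 1$) extend to $S$, and we choose extensions symmetric in $a,b$. They define a commutative unital product on $\calO_S\oplus(L^{-N})^{\oplus r}$ which recovers $C$ over $U$. Its associators vanish on $U$. Increasing $N$ multiplies them by positive powers of $s$, so the product is associative for large $N$.
\end{proof}

Let $G$ be a finite flat group scheme over $S$. For a finite non-empty set $T$, let $Z^q(T)\subset G^{T^{q+1}}$ be the kernel of the \v{C}ech differential $\delta$. It is contravariant for all maps of sets. The next lemma is a splitting of Dold--Kan type; compare \cite{Pirashvili}.

\begin{lemma}\label{lem:split}
The group scheme $Z^q(T)$ is isomorphic to a power of $G$, and $\calO(Z^q(T))\subset\calO(Z^q(\Delta))$ whenever $T\subset\Delta$. For each $o\in\Delta$ there are subbundles $\calO^{T'}\subset\calO(Z^q(\Delta))$, indexed by the subsets $T'\subset\Delta-\{o\}$, such that
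\[ \calO(Z^q(T))=\bigoplus_{T'\subset T-\{o\}}\calO^{T'}\qquad\text{whenever } o\in T\subset\Delta. \]
\end{lemma}

\begin{proof}
The complex $\Z^{T^{\bullet+1}}$ is a direct sum of $\Z$ and of complexes $\Z\xrightarrow{1}\Z$. Tensoring it with $G$ gives the first claim. The second holds because $T$ is a retract of $\Delta$. For $i\ne o$, let $r_i:\Delta\to\Delta$ send $i$ to $o$ and fix all other elements. The $r_i$ induce commuting idempotents on $\calO(Z^q(\Delta))$, and $\prod_{i\notin T}r_i$ has image $\calO(Z^q(T))$. Take for $\calO^{T'}$ the summand on which $r_i$ is $0$ for $i\in T'$ and $1$ for $i\notin T'$.
\end{proof}

\begin{definition}
A \emph{framed cover} of $S$ is a finite family of sections $s_i\in\Gamma(S,L_i)$ of line bundles, indexed by $i\in\Delta$, such that the opens $U_i=S_{s_i}$ cover $S$ and every $L_j$ is trivial on every $U_i$. It is \emph{transverse} if each $s_i$ is a nonzerodivisor, and remains one modulo $s_j$ for each $j\neq i$. For a subset or tuple $T$ of indices, we put $s_T=\prod_{i\in T}s_i$ and $U_T=\bigcap_{i\in T}U_i$.
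\end{definition}

If $S$ has an ample family, then every open cover is refined by a framed cover with affine $U_i$. Indeed, powers of finitely many line bundles suffice to produce a basis of affine opens $S_s$, and we choose these so small that all of those line bundles are trivial on them. Transversality is obtained by passing to a universal situation.

\begin{lemma}\label{lem:universal}
Let $S$ be noetherian with an ample family, and let $c$ be a $G$-valued \v{C}ech $n$-cocycle for a framed cover. Then there is a noetherian $S$-scheme $\widetilde S$ with an ample family, a transverse framed cover of $\widetilde S$, and a $G$-valued cocycle for it, which pull back to the given opens and to $c$ along a section $S\to\widetilde S$.
\end{lemma}

\begin{proof}
For large $k$, choose sections $t_{ij}\in\Gamma(S,L_j\otimes L_i^k)$ that are invertible on $U_i$. On the total space of $\bigoplus_iL_i\oplus\bigoplus_{i,j}L_j\otimes L_i^k$, let $y_i,y_{ij}$ be the tautological sections, and put $x_i=y_i\prod_jy_{ij}$. Let $P$ be the open set where some $x_i$ is invertible. The $x_i$ form a framed cover of $P$. It is transverse, as the $x_i$ are monomials in disjoint sets of coordinates. The section $\sigma=(s_i,t_{ij}):S\to P$ satisfies $\sigma^{-1}(P_{x_i})=U_i$, so we may replace $s_i$ by $\sigma^*x_i$.

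For $N\geq 1$, consider the subalgebra
\[ \calB=\sum_{\emptyset\ne T\subset\Delta}x_T^N\cdot\calO(Z^n(T)_P)\ \subset\ \calO(Z^n(\Delta)_P), \]
where $x_T^N$ stands for the ideal that it generates. By Lemma \ref{lem:split}, its restriction to $P_{x_o}$ is $\bigoplus_{T'}x_{T'}^N\calO^{T'}$. Hence $\widetilde S=\Spec(\calB)$ is finite flat over $P$, and it inherits an ample family and a transverse framed cover. Over $P_{x_T}$ the algebra $\calB$ contains $\calO(Z^n(T))$, so $\widetilde S$ carries a tautological cocycle.

It remains to lift $\sigma$. Choose $e$ so large that, for every $T$, the ideal $\calI_T=(s_T^e)$ has no $s_T$-torsion. Choose $N\ge e$ so large that, for every local section $f$ of $\calO(Z^n(T))$, the function $s_T^Nf(c)$ on $U_T$ extends to a section of $\calI_T$. This extension is unique; call it $\phi(x_T^Nf)$. Over $U_o$ the rule defines a linear map $\phi:\sigma^*\calB\to\calO_S$ on the summands $x_{T'}^N\calO^{T'}$. This map obeys the rule for all $T$, because $s^N_{T-T'}\calI_{T'}\subset\calI_T$ for $T'\subset T$. In particular it is independent of $o$. It is unital, and it is multiplicative by uniqueness, because $\calI_{T_1}\calI_{T_2}\subset\calI_{T_1\cup T_2}$. Thus $\phi$ is a section of $\widetilde S\to S$, and it pulls the tautological cocycle back to $c$.
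\end{proof}

\section{Trivialising a cocycle on a vector bundle}\label{sec:module}

We now carry out the first stage of the plan. The following notation is in force in this section and the next.

\begin{notation}\label{not}
Let $S$ be a noetherian scheme with an ample family, and let $(s_i)_{i\in\Delta}$ be a transverse framed cover with $|\Delta|\ge2$. Let $n\ge2$, and let $c=(c_J)_{J\in\Delta^{n+1}}$ be a \v{C}ech cocycle with values in a finite flat group scheme $G$. Fix an integer $\ell\ge2$ that kills $G$, and let $\Lambda$ be the Cartier dual of $G$.
\end{notation}

An action of $\Lambda$ on a vector bundle is the same as an $\calO(G)$-module structure, and sections of $G$ are characters of $\Lambda$. We therefore think of such an action as a matrix-valued section of $G$.

\begin{definition}
Let $\Omega\subset S$ be open and $w\in\Z/\ell$. A \emph{bundle of weight $w$} on $\Omega$ is a vector bundle $M$ of everywhere positive rank, together with an action $\rho_I$ of $\Lambda$ on $M|_{\Omega\cap U_I}$ for each $I\in\Delta^n$. We require that any two of these actions commute where both are defined, and that for each $J\in\Delta^{n+1}$ the action $\prod_{k}\rho_{\partial_kJ}^{(-1)^k}$ is the character $wc_J$ over $\Omega\cap U_J$.
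\end{definition}

Weights add under tensor products. Over $U_o$, the cochain $(c_{oI})_I$ has coboundary $c$. It therefore defines a line bundle $P_o$ of weight $1$ on $U_o$, and $P_o^{\otimes\ell}$ is trivial. Our aim is the global statement:

\begin{proposition}\label{prop:module}
There is a bundle of weight $1$ on $S$.
\end{proposition}

We first construct bundles that absorb a given character.

\begin{lemma}\label{lem:absorb}
Let $s$ and $t$ be non-empty products of the $s_i$, and let $g\in G(S_{st})$. There is a vector bundle $H$ of positive rank on $S$, an action $\rho$ of $\Lambda$ on $H|_{S_t}$, and an automorphism of $H|_{S_s}$ that carries $g\rho$ to $\rho$ over $S_{st}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ act on $\calR=\calO(\Lambda)$ by translation. We view $g$ as a function $u\in\calR(S_{st})$. Then $u^\ell=1$, and $\Lambda$ acts on $u$ through the character $g$. Over $S_s$ we may regard $t$ as a function. Call an $\calR$-submodule $N\subset\calR[1/t]^r$ over $S_s$ \emph{triangular} if $N=\varphi\gamma\calR^r$, where $\varphi\in\GL_r(\calO(S_{st}))$ and $\gamma$ is an upper unitriangular matrix over $\calR(S_{st})$. Direct sums and tensor products over $\calR$ of triangular modules are triangular.

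A triangular module $N$ carries the translation action over $S_{st}$. We claim that it extends to a vector bundle on $S$ with an action over $S_t$. In the coordinates given by $\varphi\gamma$, the action is block upper triangular, with the translation action on each diagonal block. Let $L$ be the line bundle of which $s$ is a section, and identify $\bigoplus_{k=1}^r\calR\otimes L^{-kb}$ with $\calR^r$ over $S_s$ by means of the $s^{kb}$. This multiplies the block in position $(k,l)$ by $s^{(l-k)b}$. For large $b$ the coaction therefore extends over $S_t$, and it is still a coaction because $s$ is a nonzerodivisor. This proves the claim.

It now suffices to find a triangular $N$ such that $uN=\varphi N$ for a permutation matrix $\varphi$, since $\varphi^{-1}u$ is then the required automorphism. Put $v=t^{-a}u$, with $a$ so large that $v^{-1}\in\calR(S_s)$. Identify $\calR[1/t]^\ell$ with the polynomials of degree less than $\ell$ in a variable $y$. Let $N_0$ be the $\calR$-span of $(y-v)^k$ for $0\le k<\ell$; it is triangular. Since
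\[ y(y-v)^k=v\big((y-v)^k+v^{-1}(y-v)^{k+1}\big), \]
the module $vN_0$ has the basis
\[ y,\quad y(y-v),\quad\dots,\quad y(y-v)^{\ell-2},\quad v(y-v)^{\ell-1}. \]
With respect to $y,y^2,\dots,y^{\ell-1},1$, this basis has an upper triangular matrix with diagonal $(1,\dots,1,\pm v^\ell)$. As $v^\ell=t^{-a\ell}$, the module $uN_0=t^avN_0$ is triangular too. Hence so is
\[ N=\bigoplus_{j=0}^{\ell-1}(uN_0)^{\otimes j}\otimes N_0^{\otimes(\ell-1-j)}=\bigoplus_{j=0}^{\ell-1}u^jN_0^{\otimes(\ell-1)}, \]
and $uN$ is obtained from $N$ by permuting the summands.
\end{proof}

\begin{lemma}\label{lem:two}
There is a bundle $H$ of weight $0$ on $S$ such that $P_i\otimes H\simeq P_j\otimes H$ over $U_i\cap U_j$ for all $i,j$.
\end{lemma}

\begin{proof}
By taking tensor products, we may treat one pair $i,j$. Over $U_i\cap U_j$, the $(n-1)$-cocycle $q_I=c_{iI}-c_{jI}$ equals $\delta h$, where $h_K=q_{iK}$ for $K\in\Delta^{n-1}$; here we use $n\ge2$. Write $(\delta h)_I=\sum_K[I:K]h_K$ with integers $[I:K]$, and note that $U_I\subset U_K$ if $[I:K]\ne0$. Apply Lemma \ref{lem:absorb} with $s=s_is_j$, $t=s_K$ and $g=h_K$ to get $(H_K,\rho)$. The actions $\rho_I=\rho^{[I:K]}$ make $H_K$ a bundle of weight $0$, because $\delta^2=0$. Then $H=\bigotimes_KH_K$ has the required property.
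\end{proof}

Thus we can glue over two charts. To glue over more, we take a cokernel between sums of tensor products of partial solutions. When the graph below is a star, the construction is dual to the one in \cite{dJ}.

\begin{proof}[Proof of Proposition \ref{prop:module}]
For $\Sigma\subset\Delta$ put $\Omega_\Sigma=\bigcup_{i\in\Sigma}U_i$. We show by induction on $m=|\Sigma|$ that there is a bundle of weight $1$ on $\Omega_\Sigma$ whose restriction to $U_i$, for each $i\in\Sigma$, is $(P_i\otimes H^{\otimes e})^{\oplus r}$, with $e$ and $r$ independent of $i$. Lemma \ref{lem:two} settles $m\le2$.

Let $m\ge3$, and for $j\in\Sigma$ let $F_j$ be such a bundle on $\Omega_{\Sigma-\{j\}}$. After tensoring with powers of $H$ and taking direct sums, we may assume that
\[ F_j|_{U_i}\simeq P_i\otimes H'\qquad(i\ne j) \]
for a single $H'=(H^{\otimes e})^{\oplus r}$. All the $F_j$ are defined on the open set $\Omega^\circ$ of points that lie in at least two of the $U_i$, $i\in\Sigma$.

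Put $k=\ell\,(m-2)!-2$. Consider the connected bipartite graph whose vertices are the $\alpha\in\N^\Sigma$ with $|\alpha|\in\{k,k+1\}$, with an edge \emph{of direction $j$} from $\alpha$ to $\alpha+e_j$ whenever $|\alpha|=k$. The sizes of its two parts differ by
\[ d=\binom{k+m-1}{m-2}=\frac{(k+2)\cdots(k+m-1)}{(m-2)!}, \]
which is divisible by $\ell$. We can therefore label the edges by $0,\dots,\ell-1$ so that the labels at each vertex add up to $1$ modulo $\ell$. Indeed, label the edges outside a spanning tree by $0$, and work inwards from the leaves to meet the condition at all vertices but one. It then holds at the last vertex too, because the vertex sums over the two parts have the same total.

Let $a_j(\alpha)$ be the label of the edge of direction $j$ at $\alpha$, or $0$ if there is no such edge. Define a bundle of weight $1$ on $\Omega^\circ$ by
\[ F^\alpha=\bigotimes_{j\in\Sigma}F_j^{\otimes a_j(\alpha)}\otimes H'^{\otimes(m\ell-\sum_ja_j(\alpha))}. \]
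Writing $a=a_i(\alpha)$, we have
\begin{equation}\label{eq:local}
F^\alpha\simeq F_i^{\otimes a}\otimes P_i^{\otimes(1-a)}\otimes H'^{\otimes(m\ell-a)}\qquad\text{over }\Omega^\circ\cap U_i.
\end{equation}
So for $|\alpha|=k$ there is an isomorphism $F^\alpha\simeq F^{\alpha+e_i}$ over $\Omega^\circ\cap U_i$. For large $b$, its product with $s_i^b$ extends to a map $F^\alpha\to F^{\alpha+e_i}\otimes L_i^b$ on $\Omega^\circ$. The extension respects the actions, as $s_i$ is a nonzerodivisor. With $L^{\alpha}=\bigotimes_iL_i^{\alpha_i}$, these maps add up to
\[ \Phi:\bigoplus_{|\alpha|=k}F^\alpha\otimes L^{b\alpha}\longrightarrow\bigoplus_{|\beta|=k+1}F^\beta\otimes L^{b\beta}. \]

Over $\Omega^\circ\cap U_i$, compose $\Phi$ with the projection to the summands with $\beta_i>0$. Index these summands by $\beta-e_i$, and order the indices by their $i$-th coordinate. The composite is then triangular. Its diagonal entries come from the edges of direction $i$, so it is an isomorphism. Hence $\operatorname{coker}\Phi$ is isomorphic over $\Omega^\circ\cap U_i$ to the sum of the $d$ summands with $\beta_i=0$. These have $a_i(\beta)=0$. As the $L_j$ are trivial on $U_i$, formula \eqref{eq:local} gives
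\[ \operatorname{coker}\Phi\simeq(P_i\otimes H'^{\otimes m\ell})^{\oplus d}\qquad\text{over }\Omega^\circ\cap U_i. \]
The right side is defined on all of $U_i$. Since $U_i\cap U_j\subset\Omega^\circ$ for $i\ne j$, these bundles glue, through $\operatorname{coker}\Phi$, to the required bundle on $\Omega_\Sigma$.
\end{proof}

\section{Trivialising a cocycle on a finite flat cover}\label{sec:algebra}

This section is devoted to the second stage:

\begin{proposition}\label{prop:algebra}
In the situation of Notation \ref{not}, the cocycle $c$ becomes a coboundary on a finite flat cover of $S$.
\end{proposition}

For non-empty $T\subset\Delta$, let $Y_T$ be the $U_T$-scheme of cochains $b\in G^{T^n}$ with $\delta b=c|_T$. It is a trivial torsor under $Z(T):=Z^{n-1}(T)$. Put $A_T=\calO(Y_T)$, and abbreviate
\[ U=U_\Delta,\qquad A=A_\Delta,\qquad U^i=U_{\Delta-\{i\}},\qquad A^i=A_{\Delta-\{i\}}. \]
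We identify sheaves on $U$ with their direct images on $S$, so that $A_T\subset A$ over $U_T$. We want a finite flat algebra that receives compatible maps from the $A_T$ over the $U_T$.

By transversality, $U$ is schematically dense in $S$, and $S$ has depth at least $2$ at each point outside $\bigcup_iU^i$. So a section of a vector bundle over $U$ extends to $S$ as soon as it extends to every $U^i$, and likewise over any open subset of $S$. We call this the \emph{Hartogs property}. It lets us check regularity one divisor at a time.

\subsection{Lattices}

\begin{definition}
A \emph{lattice} on a vector bundle $V$ over $S$ is a family $E=(E_i)_{i\in\Delta}$, where $E_i\subset V\otimes A$ is a coherent $A^i$-submodule over $U^i$ with $E_i[1/s_i]=V\otimes A$. For $a\in\Z^\Delta$ put
\[ E_i(a)=V\otimes A^i+s_i^{a_i}E_i. \]
We say that $E$ is \emph{split at level $a$} if $S$ is covered by opens $\Omega$, each with sections $f_1,\dots,f_r$ of $V\otimes A$ over $\Omega\cap U$, such that for every $i$:
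\begin{enumerate}
\item the $f_k$ form an $\calO$-basis of $E_i(a)$ over $\Omega\cap U^i$;
\item unless $s_i$ is invertible on $\Omega$, some subfamily $(f_k)_{k\in\Psi_i}$ is an $\calO$-basis of $V\otimes A^i$ over $\Omega\cap U^i$.
\end{enumerate}
We call $E$ \emph{admissible} if it is split at some level. If $V'$ has a lattice $E'$, then a map $f:V\to V'$, defined at least over $U^i$, is \emph{regular at $i$} if $fE_i\subset E'_i$.
\end{definition}

If $E$ is split at level $a$, let $E(a)\subset V\otimes A$ be the sheaf of sections that lie in $E_i(a)$ over $U^i$ for all $i$. By the Hartogs property it is a vector bundle on $S$, with local bases $(f_k)$. Note also that, by coherence, a single power of $s_i$ makes all local maps $V\to V'$ over $U^i$ regular at $i$.

\begin{lemma}\label{lem:modify}
Let $E$ be split at level $a$. Let $\gamma$ be an automorphism of $V|_{U_i}$ with $\gamma E_j=E_j$ for all $j\ne i$, and let $b\ge0$ satisfy $s_i^b\gamma V\subset V$. Then the lattice obtained from $E$ by replacing $E_i$ with $\gamma E_i$ is split at level $a+be_i$.
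\end{lemma}

\begin{proof}
Take $\Omega$ and $(f_k)$ as in the definition, with $L_i$ trivial on $\Omega$. We may assume that $s_i$ is not invertible on $\Omega$, as otherwise nothing changes there. Since $\gamma E_j(a)=E_j(a)$ for $j\ne i$, the Hartogs property shows that the matrix of $\gamma$ in the basis $(f_k)$ lies in $\GL_r(\calO(\Omega\cap U_i))$. This matrix preserves each coordinate subspace $\Psi_j$, including $\Psi_i$, because $\gamma$ preserves $V\otimes A^j$ over $U$.

Put $f'_k=f_k$ for $k\in\Psi_i$, and $f'_k=s_i^b\gamma f_k$ otherwise. The matrix of $(f'_k)$ is block triangular and invertible over $\Omega\cap U_i$, and it preserves each coordinate subspace $\Psi_j$. So $(f'_k)$ satisfies (1) and (2) for $j\ne i$. It clearly satisfies (2) for $i$. Finally, $s_i^b\gamma$ maps $V\otimes A^i$ into itself, so over $\Omega\cap U^i$ the $f'_k$ span
\[ V\otimes A^i+s_i^b\gamma E_i(a)=V\otimes A^i+s_i^{a_i+b}\gamma E_i.\qedhere \]
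\end{proof}

Taking $\gamma=1$, we see that a lattice split at one level is split at all higher levels. Hence admissibility is local on $S$, and it is preserved by direct sums and by tensoring with vector bundles. It is also preserved by \emph{rescaling}, that is, by multiplying each $E_i$ by a power of $s_i$.

\begin{lemma}\label{lem:start}
There is a vector bundle on $S$ that has an admissible lattice and contains $\calO_S$ as a direct summand.
\end{lemma}

\begin{proof}
Let $M$ be a bundle of weight $1$, as provided by Proposition \ref{prop:module}. Its actions make $M|_{U_T}$ an $A_T$-module, compatibly in $T$. The isomorphism $Y_T\times Z(T)\to Y_T\times Y_T$ given by $(b,q)\mapsto(b,b+q)$ commutes with the first projection. Pulling back $M$ along that projection gives isomorphisms
\[ M\otimes_{\calO}A_T\simeq M\otimes_\calO\calO(Z(T))\qquad\text{over }U_T, \]
again compatibly in $T$. Let $E_i\subset M\otimes A$ correspond to $M\otimes\calO(Z(\Delta))|_{U^i}$. This is an $A^i$-submodule, as $A^i$ acts through $A^i\otimes\calO(Z(\Delta-\{i\}))$. Over small opens of $U_o$, bases of the summands $M\otimes\calO^{T'}$ from Lemma \ref{lem:split} show that $E$ is split at level $0$.

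Let $\mathcal V$ be the class of vector bundles that have an admissible lattice. It contains $C=M\otimes M^\vee$, of which $\calO_S$ is a subbundle. With $Q=C/\calO_S$ and $C^j=C\otimes Q^{\otimes j}$, we have exact sequences
\[ 0\to\calO_S\to C^0\to\dots\to C^d\to Q^{\otimes(d+1)}\to0. \]
For large $d$ the group $\mathrm{Ext}^{d+1}(Q^{\otimes(d+1)},\calO_S)$ vanishes. So, in the derived category, $\calO_S$ is a retract of a complex $C^\bullet$ in degrees $[0,d]$ with terms in $\mathcal V$. It suffices to show that $d$ can be lowered for any such complex, as long as $d\ge1$.

The composite $C^d[-d]\to C^\bullet\to\calO_S$ is a class in $H^d(S,(C^d)^\vee)$. Choose finitely many sections $t_k$ of line bundles $N_k$ whose non-vanishing loci are affine and cover $S$. The class vanishes on each $S_{t_k}$, so it is killed by each $t_k^b$ for large $b$. In other words, for the surjection $N=\bigoplus_kN_k^{-b}\to\calO_S$, the composite $(C^d\otimes N)[-d]\to C^\bullet\to\calO_S$ is zero. Hence $\calO_S$ is a retract of the cone of $(C^d\otimes N)[-d]\to C^\bullet$. This cone is quasi-isomorphic to $C^0\to\dots\to C^{d-2}\to W$, where $W$ is the kernel of the surjection
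\[ C^{d-1}\oplus(C^d\otimes N)\to C^d. \]
Rescale the lattice on $C^{d-1}$ so that $\partial:C^{d-1}\to C^d$ is regular at every $i$, and give $W$ the lattice induced by intersection. Locally we may split $N=\calO_S\oplus N'$. Then $(x,y)\mapsto(x,y+\partial x)$ is an automorphism of the ambient bundle with its lattice, and it carries $W$ to $C^{d-1}\oplus(C^d\otimes N')$. So $W\in\mathcal V$.
\end{proof}

\subsection{Removing the poles}
The projector onto the summand $\calO_S$ need not be regular. To make it so, we allow $\calO_S$ to grow.

\begin{definition}
A \emph{datum} $(R,V,E,\eps)$ consists of a commutative finite flat $\calO_S$-algebra $R$ of positive rank, an $R$-module $V$ that is a vector bundle on $S$, an admissible lattice $E$ on $V$ with each $E_i$ stable under $R$, and an $R$-linear idempotent $\eps$ of $V$ with an isomorphism $\eps V\simeq R$. We say that $\eps$ is \emph{dominant at $i$} if $f\eps$ is regular at $i$ for every $R$-linear endomorphism $f$ of $V$ defined locally on $U^i$.
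\end{definition}

Dominance implies regularity. The next two lemmas are variations on Whitehead's lemma on elementary matrices. In both, we fix $b$ such that $s_i^bf$ is regular at $i$, for every $i$ and every local endomorphism $f$ of $V$ over $U^i$. For the index $j$ under consideration we put $\calL=L_j^b$ and $z=s_j^b$.

\begin{lemma}\label{lem:dominant}
Let $\Sigma\subset\Delta$. If there is a datum with $\eps$ regular at every $i\in\Sigma$, then there is one with $\eps$ dominant at every $i\in\Sigma$.
\end{lemma}

\begin{proof}
Fix $j\in\Sigma$. We achieve dominance at $j$, while keeping regularity and dominance at the other indices of $\Sigma$ where they hold. Give $V'=(V\otimes\calL^{-1})\oplus V$ the direct sum lattice, and for each $i\notin\Sigma$ rescale its second summand by $s_i^b$. Define
\[ \gamma(x,y)=(x+z^{-1}\eps y,\ y),\qquad \eps'(x,y)=(0,\ \eps y-z\eps x). \]
The maps $\gamma^{\pm1}$ are $R$-linear and regular at every $i\ne j$. By Lemma \ref{lem:modify}, applying $\gamma$ to the $j$-th member of the lattice gives an admissible $R$-stable lattice $E'$. The map $\eps'$ is an $R$-linear idempotent with image $\eps V\simeq R$. At $i\in\Sigma-\{j\}$, it is regular or dominant if $\eps$ is.

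Now let $f$ be a local $R$-linear endomorphism of $V'$ over $U^j$, and write $f(0,y)=(f_1y,f_2y)$. Then
\[ \gamma^{-1}f\eps'\gamma(x,y)=(\eps f_2\eps x-zf_1\eps x,\ -zf_2\eps x). \]
The terms involving $z$ are regular at $j$ for the old lattice. So is $\eps f_2\eps$, because it lies in $R\eps$. Hence $\eps'$ is dominant at $j$ for $E'$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Sigma\subset\Delta$ and $j\notin\Sigma$. If there is a datum with $\eps$ dominant at every $i\in\Sigma$, then there is one with $\eps$ regular at every $i\in\Sigma\cup\{j\}$.
\end{lemma}

\begin{proof}
Let $W=\calL^{-4}\oplus\calL^{-3}\oplus\calL^{-2}\oplus\calO_S$, and consider the matrices
\[
\gamma=\begin{pmatrix}1&0&0&0\\0&1&z^{-1}&0\\0&0&1&z^{-2}\\0&0&0&1\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&z^2&0&0\\0&0&-z^2&1\\0&0&0&0\\0&0&0&0\end{pmatrix},\qquad
\begin{aligned} p&=e_4\cdot(0,z^3,-z^2,1),\\ q&=e_2\cdot(z,1,0,0),\end{aligned}
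\]
where $e_1,\dots,e_4$ are the standard column vectors. They define an automorphism $\gamma$ of $W|_{U_j}$, a map $\tau:W\otimes\calL^{-3}\to W$, and idempotents $p,q$ of $W$. The non-zero rows of $\tau\gamma$ are $(0,z^2,z,0)$ and $(0,0,-z^2,0)$, and
\[ \gamma^{-1}p\gamma=(e_2-ze_3+z^3e_4)\cdot(0,1,0,0). \]
Consequently
\begin{equation}\label{eq:matrices}
\tau e_4=e_2,\qquad \tau p=q\tau,\qquad \tau\gamma\equiv0,\qquad\gamma^{-1}p\gamma\equiv q,
\end{equation}
where the congruences are modulo matrices with entries in $z\Z[z]$.

Write $V=R\oplus\calJ$ with $\calJ=\ker\eps$. For a local section $y$ of $\calJ$, let $\nu_y$ be the $R$-linear endomorphism $x\mapsto\eps(x)\cdot y$ of $V$. Thus $\nu_y=(1-\eps)\nu_y\eps$. Let
\[ R'=R\oplus(\calJ\otimes\calL^{-3}) \]
be the square-zero extension. It acts on $V'=V\otimes W$, with $y$ acting as $\nu_y\otimes\tau$. Put
\[ \eps'=\eps\otimes p+(1-\eps)\otimes q,\qquad\Gamma=\eps\otimes\gamma+(1-\eps)\otimes1. \]
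By the two equalities in \eqref{eq:matrices}, the idempotent $\eps'$ is $R'$-linear, and its image is freely generated over $R'$ by $1\otimes e_4$.

Give $V'$ the lattice $E\otimes W$. For each $i\notin\Sigma\cup\{j\}$, rescale its $k$-th summand by $s_i^{kb}$, for $k=1,\dots,4$. All strictly upper triangular operators are then regular at such $i$. At $i\in\Sigma$, both $\eps$ and the $\nu_y$ are regular, by dominance. So $\Gamma^{\pm1}$ and the action of $R'$ are regular at every $i\ne j$, and $\eps'$ is regular at every $i\in\Sigma$.

By Lemma \ref{lem:modify}, applying $\Gamma$ to the $j$-th member gives an admissible lattice $E'$. The map $\Gamma$ commutes with $R$, and
\[ \Gamma^{-1}(\nu_y\otimes\tau)\Gamma=\nu_y\otimes\tau\gamma,\qquad\Gamma^{-1}\eps'\Gamma=1\otimes q+\eps\otimes(\gamma^{-1}p\gamma-q). \]
By the congruences in \eqref{eq:matrices} and the choice of $z$, both operators preserve $E_j\otimes W$. So $R'$ and $\eps'$ preserve $E'_j$, and $(R',V',E',\eps')$ is the required datum.
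\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Lemma \ref{lem:start} gives a datum with $R=\calO_S$. Starting from $\Sigma=\emptyset$ and alternating Lemmas \ref{lem:step} and \ref{lem:dominant}, we reach a datum $(R,V,E,\eps)$ with $\eps$ regular at every $i\in\Delta$. Take $a$ large. Then $\eps$ preserves the vector bundle $E(a)$, so
\[ B=\eps E(a)\subset R\otimes A \]
is a vector bundle on $S$. It has positive rank, since it equals $R\otimes A$ on the dense open set $U$.

Over $U^i$ we have $B=R\otimes A^i+s_i^{a_i}\eps E_i$. Here $\eps E_i$ is a coherent $R\otimes A^i$-module with $\eps E_i[1/s_i]=R\otimes A$. So $s_i^{a_i}(\eps E_i)(\eps E_i)\subset\eps E_i$ for large $a_i$, and $B|_{U^i}$ is then a subalgebra containing $A^i$. By the Hartogs property, $B$ is a subalgebra of $R\otimes A$. Thus $S'=\Spec(B)$ is a finite flat cover of $S$.

Finally, $A_T\subset B$ over $U_T$. It is enough to check this over each $U_T\cap U^i$. If $i\in T$, this open set is $U$; if $i\notin T$, then $A_T\subset A^i$ there. We obtain compatible maps $S'\times_SU_T\to Y_T$, that is, a \v{C}ech cochain on $S'$ with coboundary $c$.
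\end{proof}

\section{The theorem for finite flat group schemes}\label{sec:ffgs}

It remains to pass from fppf classes to \v{C}ech cocycles. This reduction is the one in \cite[\S3]{Bhatt}, with Lemma \ref{lem:extend} used to keep the covers flat. It relies on two known facts. First, a class in $H^n(S,G)$ with $n\ge2$ vanishes on an \'etale cover \cite[Proposition 3.1]{Bhatt}. Second, by a lemma of Gabber, a surjective \'etale map of affine schemes acquires sections Zariski locally on some finite flat cover of the target (\cite[Lemma 5]{Hoobler}; see also \cite[Lemma 2.2]{Bhatt}).

\begin{proof}[Proof of Theorem \ref{thm:ffgs}]
Let $\alpha\in H^n(S,G)$. By \cite[Theorem C.9]{TT}, the scheme $S$ is a limit, with affine transition maps, of schemes of finite type over $\Z$ with ample families. Both $G$ and $\alpha$ descend to one of them, so we may assume that $S$ is noetherian. We use induction on $n$. For $n=1$, a torsor representing $\alpha$ is itself a suitable cover.

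Let $n\ge2$. Apply the two facts above to the members of a finite cover of $S$ by affine opens $S_s$. Extend the resulting covers by Lemma \ref{lem:extend}, and take their fibre product. In this way we may assume that $\alpha$ is Zariski locally trivial. Choose a framed cover $\calU=(U_i)_{i\in\Delta}$ by affine opens on which $\alpha$ vanishes, with $|\Delta|\geq2$. All the $U_I$ are affine.

The spectral sequence $\check H^p(\calU,H^q(-,G))\Rightarrow H^{p+q}(S,G)$ defines a filtration $F^\bullet$ on $H^n(S,G)$ that is compatible with pullback, and $\alpha\in F^1$. Suppose that $\alpha\in F^p$ with $0<p<n$. Its image in $F^p/F^{p+1}$ is represented by finitely many classes in the groups $H^{n-p}(U_I,G)$. By induction and Lemma \ref{lem:extend}, one finite flat cover of $S$ kills all of them, and on that cover $\alpha\in F^{p+1}$. So we may assume that $\alpha\in F^n$, which means that $\alpha$ is represented by a \v{C}ech cocycle $c$.

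By Lemma \ref{lem:universal}, the cocycle $c$ is pulled back from a cocycle as in Notation \ref{not}. Proposition \ref{prop:algebra} trivialises the latter on a finite flat cover, and the pullback of that cover to $S$ kills $\alpha$.
\end{proof}

\begin{remark}
The covers constructed here are usually not reduced, because of the square-zero extensions in Lemma \ref{lem:step}. Our argument does not decide whether $S'$ can be taken smooth when $S$ is a smooth variety. Nor does it decide whether the ample family can be replaced by the resolution property.
\end{remark}

\section{The case of abelian schemes}\label{sec:ab}

Theorem \ref{thm:ab} now follows from the Kummer sequence and the existence of traces.

\begin{proof}[Proof of Theorem \ref{thm:ab}]
Let $\alpha\in H^n(S,A)$. If $m\alpha=0$ with $m\ge1$, then $\alpha$ comes from $H^n(S,A[m])$, and Theorem \ref{thm:ffgs} applies.

Conversely, suppose that a finite flat cover $f:S'\to S$ kills $\alpha$. As $S$ is quasi-compact, we may assume that $f$ has constant degree $d$. Since $A$ is smooth, its cohomology may be computed in the \'etale topology \cite[Th\'eor\`eme 11.7]{Brauer}, where $f_*$ is exact. There is a trace map $f_*A_{S'}\to A$ whose composite with $A\to f_*A_{S'}$ is multiplication by $d$ \cite[XVII, \S6.3]{SGA4}. Hence $d\alpha=0$.

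For the last assertion we may assume that $S$ is connected, with generic point $j:\eta\to S$. By \cite[Proposition 4.2]{Bhatt}, rational sections of an abelian scheme over a regular excellent base extend to the whole base. So $A=j_*A_\eta$ on the small \'etale site. Higher Galois cohomology is torsion, so the groups $H^q(\eta,A)$ and the sheaves $R^qj_*A_\eta$ are torsion for $q>0$. The Leray spectral sequence then shows that $H^n(S,A)$ is torsion for $n>0$.
\end{proof}

\begin{remark}
The first two paragraphs of the proof apply equally to tori. For instance, if $S$ has an ample family and $n>0$, then the classes in $H^n(S,\G_m)$ killed by finite flat covers are exactly the torsion classes.
\end{remark}

\section{An example of a class not killed by finite flat covers}\label{sec:example}

We finish by showing that Theorem \ref{thm:ffgs} does not extend to all noetherian excellent schemes in any degree $n\ge2$. The idea of doubling a singular point comes from \cite[Corollary 3.11]{EHKV}, where it is used for the Brauer group.

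\begin{example}
Fix $n\ge2$ and a prime $p$. Let $f=x_0x_1\cdots x_n$ and $R=\F_p[x_0,\dots,x_n]/(f)$, and let $\fm$ be the ideal of the origin. Glue two copies of $\Spec(R)$ along $U=\Spec(R)-\{\fm\}$ to obtain $S$. The Mayer--Vietoris sequence gives Frobenius equivariant isomorphisms
\[ H^n(S,\calO)\simeq H^{n-1}(U,\calO)\simeq H^n_\fm(R). \]
The last group is the kernel of $f$ on $H^{n+1}_\fm(\F_p[x_0,\dots,x_n])$, with Frobenius acting by $\xi\mapsto f^{p-1}\xi^p$. The class $\xi=1/f$ is non-zero and fixed. By the Artin--Schreier sequence, it is the image of some $\alpha\in H^n(S,\Z/p)$.

Let $S'\to S$ be a finite flat cover, and let $\Spec(R')$ be the preimage of the first chart. The same computation identifies $H^n(S,\calO)\to H^n(S',\calO)$ with $H^n_\fm(R)\to H^n_\fm(R)\otimes_RR'$. This map is injective, since $R'$ is faithfully flat over $R$. So $\xi$ survives on $S'$, and therefore so does $\alpha$.
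\end{example}

\end{document}
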